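# Beating the Cube Root for Sparse Matrix Multiplication in the Congested Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censor-Hillel, Leitersdorf and Turner multiply an $n\times n$ matrix with $\rho n$ nonzeros by an arbitrary matrix in $O(\rho^{1/3})$ rounds of the Congested Clique. We give a deterministic algorithm that takes $O(\rho^{2\log\rho/\log n}\log\rho)$ rounds over rings and over every fixed finite semiring, including the Boolean semiring. For $\rho\le 2^{O(\sqrt{\log n})}$ this is $O(\log\rho)$, an exponential improvement. For integer and Boolean matrices we also obtain $O(\rho^{1/4})$ rounds at every density. Algorithms that form the elementary products one by one need $\Omega(\rho^{1/3})$ rounds once $\rho\ge\log^{3/2}n$.

## 1. Introduction

In the Congested Clique, $n$ nodes communicate in synchronous rounds. In each round, every node may send $O(\log n)$ bits to every other node. Local computation is free. Node $v$ receives row $v$ of $S$ and of $T$, and must output row $v$ of $ST$. Write $\mathrm{nz}(S)$ for the number of nonzeros of $S$, and put $\rho_S=\mathrm{nz}(S)/n$.

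### 1.1 Previous results

- Censor-Hillel, Leitersdorf and Turner [1, Theorem 1] compute $ST$ over a semiring in $O((\rho_S\rho_T/n)^{1/3}+1)$ rounds. They single out, as a prime feature, that this is fast even when only one factor is sparse.
- Censor-Hillel, Dory, Korhonen and Leitersdorf [2, Theorem 8] improve this to $O((\rho_S\rho_T\hat\rho)^{1/3}/n^{2/3}+1)$. Here $\hat\rho n$ bounds the number of nonzeros of $ST$, ignoring cancellations. For dense outputs this equals the bound of [1].
- Over rings, dense multiplication takes $O(n^{1-2/\omega+\varepsilon})$ rounds [3, Theorem 1]; see [4] for rectangular products. The recent bound $\omega\le 9/4$ over every field [5, 6] makes this $O(n^{1/9+\varepsilon})$. By clearing denominators, the same holds over the integers.

When one factor has $\rho n$ nonzeros and the other is arbitrary, the best previous bound known to us is therefore
$$O\big(\min\{\rho^{1/3},\,n^{1/9+\varepsilon}\}\big).\tag{1}$$

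### 1.2 New results

Call a domain *admissible* if it is one of the following:

1. a finite ring whose elements fit in $O(\log n)$ bits, possibly noncommutative and possibly depending on $n$;
2. the integers, with entries of absolute value $n^{O(1)}$;
3. a fixed finite semiring, such as the Boolean semiring.

**Theorem 1.** *Let $S,T$ be $n\times n$ matrices over an admissible domain. Let $\rho=\max\{2,\min\{\rho_S,\rho_T\}\}$ and $\mu=\log\rho/\log n$. Then $ST$ can be computed deterministically within each of the following numbers of rounds:*

- *(a) $O(\rho^{2\mu}\log\rho)=O(n^{2\mu^2}\log\rho)$;*
- *(b) $O(\rho^{0.232}+\rho/n^{0.334})$;*
- *(c) $O(\rho^{1/4})$, over the integers and over fixed finite semirings.*

The sparsity pattern is arbitrary and is not known in advance. Parts (a) and (b) use no bound on $\omega$. Part (b) improves (1) by a polynomial factor for every fixed $0<\mu\le 0.445$.

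| $\rho$ | Previous bound (1) | Theorem 1 |
|---|---|---|
| $2^{\sqrt{\log n}}$ | $2^{\sqrt{\log n}/3}$ | $\sqrt{\log n}$ |
| $n^{0.01}$ | $n^{0.0033\ldots}$ | $n^{0.0002}\log n$ |
| $n^{0.1}$ | $n^{0.0333\ldots}$ | $n^{0.02}\log n$ |
| $n^{1/3}$ | $n^{0.1111\ldots}$ | $n^{0.0774}$ |

Theorem 1 follows from a trade-off for rectangular products.

**Theorem 2.** *Over an admissible domain, let $S$ be $n\times n$ with at most $\rho n$ nonzeros, where $1\le\rho\le n$. Let $T$ be $n\times\kappa$ with $\kappa\le n$. Then $ST$ can be computed deterministically in*
$$O\Big(1+\frac{\rho}{\lambda}+\frac{\kappa}{n}\,\Phi(\lambda)\Big)$$
*rounds, for either of these choices:*

- *(a) $2\le\lambda\le n^{1/8}$ and $\Phi(\lambda)=\lambda^{2\log\lambda/\log n}\log\lambda$;*
- *(b) $1<\lambda\le n^{0.334}$ and $\Phi(\lambda)=\lambda^{0.301}$.*

For comparison, the bound of [2] for this problem is what the same expression gives with $\Phi(\lambda)=\lambda^{1/2}$.

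**Scope.** The improvement applies when one factor is sparse and the other is fairly dense. For example, when $\mathrm{nz}(S)=n^{1.4}$, it applies once $\mathrm{nz}(T)\ge n^{1.88}$. We do not improve the bound of [1] when $\mathrm{nz}(S)\approx\mathrm{nz}(T)$. We also do not cover all large semirings, such as min-plus with polynomial weights. Proposition 8 shows that no entrywise semiring algorithm can attain Theorem 1.

### 1.3 Method and credit

The classical algorithm cuts $S$ into $k\times k$ blocks, so that each node needs only a small part of $S$. The price is that $T$ is copied $k$ times.

We superimpose about $k$ runs of this algorithm, on different columns of $T$, in the same messages. Nodes are named by words of length $c=O(\log n)$, and each run uses its own set of $w=\Theta(\log k)$ coordinates. The interference between runs cancels exactly. The factor $k$ is replaced, essentially, by the inverse probability that a $c$-step random walk deviates by $w$, which is $e^{O(w^2/c)}$.

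Several ingredients come from earlier work:

- The basic gadget is Schönhage's ten-multiplication identity [7], written in terms of dual bases. Tensor powers of Schönhage's identities were used for rectangular products in [8, 9].
- Alman and Vassilevska Williams [10] exploited the sparsity of this identity to compute selected entries of thin products sequentially.
- Isolating products by random thinning follows the laser method [11]. Joining two levels of a cube by a sparse family of directions resembles the induced-matching construction of [12].
- Our simulation adapts the bilinear simulation of [3] and the splitting of heavy tasks in [2].

The main new ingredient is the family of identities in Sections 3 and 4. They barely expand the dense factor, yet expose each block of the sparse factor to only a small fraction of the products.

## 2. From bilinear schemes to distributed algorithms

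It suffices to treat finite rings. Over the integers, compute modulo a sufficiently large number of size $n^{O(1)}$. Over a fixed finite semiring, let $S^a$ and $T^b$ be the 0/1 indicator matrices of the nonzero values $a$ and $b$. Then $(ST)_{il}$ is the sum, over all $a,b$, of $(S^aT^b)_{il}$ copies of $ab$. This takes a constant number of integer products, whose factors are no denser than $S$ and $T$. We also assume that $n$ exceeds a sufficiently large constant.

We use Lenzen's routing theorem [13]: if each node is the source and the destination of at most $n$ messages, they can be delivered deterministically in $O(1)$ rounds. Consequently, a globally known pattern with at most $L$ messages per node takes $O(1+L/n)$ rounds. To see this, edge-colour the sender–receiver multigraph with $L$ colours and route $n$ colours at a time.

**Definition.** Let $x$ be a $k\times k$ matrix and $y$ a $k\times N$ matrix of variables. A *scheme of size $p$* is an identity
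$$(xy)_{i\ell}=\sum_{t=1}^{p}C_{i\ell,t}\,A_t(x)\,B_t(y)\qquad(i\in[k],\ \ell\in[N]),\tag{2}$$
where $A_t,B_t$ are integer linear forms and the $C_{i\ell,t}$ are integers.

- Its *overhead* is $R=p/(kN)$.
- Its *spread* $\sigma$ is the least number such that each $x_{ij}$ occurs in at most $\sigma p$ of the forms $A_t$.

Identity (2) is bilinear, so it holds for block matrices over any ring. Over $\mathbb Q$, the $A_t$ must span all linear forms in $x$, and the $B_t$ all linear forms in $y$. Hence $p\ge k^2$ and $p\ge kN$.

**Lemma 3.** *Given a scheme of size $p\le n$, the product in Theorem 2 can be computed deterministically in $O(1+\sigma\rho+R\kappa/n)$ rounds.*

*Proof.* Repeating the scheme on $\lfloor n/p\rfloor$ disjoint sets of columns of $y$ preserves $R$ and $\sigma$. So assume $n/2<p\le n$.

Put $h=\lceil n/k\rceil$ and $g=\lceil\kappa/N\rceil$. After padding with zeros, view $S$ as a $k\times k$ array of $h\times h$ blocks, and $T$ as a $k\times N$ array of $h\times g$ blocks. The number of positions in an $h\times g$ block is
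$$L=hg\le\frac{2n}{k}\Big(\frac{\kappa}{N}+1\Big)\le 4R\kappa+2n.$$
Give each position an *owner*, with at most $\lceil L/n\rceil$ positions per node.

*Step 1: number the nonzeros of $S$.* Give each of the $k^2\le n$ blocks its own leader. Every node tells every leader how many nonzeros its row has in that block. Each leader broadcasts its total and returns to each node the corresponding prefix sum.

This numbers the nonzeros consecutively, with each block occupying a globally known interval. Send nonzero number $s$, with its coordinates, to node $s\bmod n$. Each node now stores at most $\lceil\rho\rceil$ nonzeros. This step takes $O(1)$ rounds, and all later communication patterns are globally known.

*Step 2: form jobs.* Let $E_t$ list the nonzeros in the blocks that occur in $A_t$. Then $\sum_t|E_t|\le\sigma p\cdot\rho n$. Put $Q=\lceil\sigma\rho n\rceil$, and cut each $E_t$ into $\lceil |E_t|/Q\rceil$ pieces of size at most $Q$. Call these pieces *jobs of type $t$*.

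There are at most $2p$ jobs. Assign at most two to each node, and send each job its entries. A node receives at most $2Q$ entries and sends at most $\lceil\rho\rceil\sigma p\le 2\sigma\rho n$.

Each job evaluates $A_t$ on its own entries, treating all other entries of $S$ as zero. The resulting $h\times h$ matrices, summed over the jobs of type $t$, give $A_t(S)$.

*Step 3: encode $T$.* The owner of a position collects the entry at that position from each of the $kN\le n$ blocks of $T$. It computes that position of every $B_t(T)$ and sends it to the jobs of type $t$. Every node sends and receives $O(L+n)$ elements.

*Step 4: multiply and decode.* Each job of type $t$ multiplies its matrix by $B_t(T)$ and sends each of the $L$ resulting entries to its owner. By summing, the owners obtain their positions of all products $A_t(S)B_t(T)$. They apply (2) and send the entries of $ST$ to the nodes responsible for their rows. Again every node sends and receives $O(L+n)$ elements.

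The total is $O(1+(Q+L)/n)=O(1+\sigma\rho+R\kappa/n)$ rounds. ∎

## 3. Schemes with small overhead and small spread

### 3.1 A pair of dual bases

Let $\Omega=[3]^2\cup\{*\}$, and let $e_{ij},e_*$ be the standard basis of $\mathbb Z^\Omega$. Let $\Sigma$ be the ten-letter alphabet consisting of $I_1,I_2,I_3$, of $J_1,J_2,J_3$, and of the four letters $O_{ij}$ with $i,j\in\{2,3\}$. Define
$$u_{I_i}=e_{i1},\qquad u_{O_{ij}}=e_{ij}-e_{i1},\qquad u_{J_j}=e_*+e_{1j}+e_{2j}+e_{3j}.$$

These ten vectors form a basis of $\mathbb Z^\Omega$. Indeed, their integer span contains, successively, the $e_{i1}$, the $e_{ij}$ with $i,j\ge2$, then $e_*$, and finally $e_{12}$ and $e_{13}$. The dual basis $(v_\alpha)_{\alpha\in\Sigma}$ is therefore integral, and
$$\sum_{z\in\Omega}v_\alpha(z)u_\beta(z)=[\alpha=\beta].\tag{3}$$

Pairing with the ten basis vectors shows that $v_{I_i}=e_{i1}+e_{i2}+e_{i3}-e_*$. Hence
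$$v_{I_i}(z)\,u_{J_j}(z)=[z=(i,j)]\qquad\text{for all }z\ne *.\tag{4}$$

### 3.2 The cancellation lemma

Fix integers $1\le w\le c$. For words $\alpha,\beta\in\Sigma^c$ and $z\in\Omega^c$, put
$$v_\alpha(z)=\prod_{r=1}^c v_{\alpha_r}(z_r),\qquad u_\beta(z)=\prod_{r=1}^c u_{\beta_r}(z_r).$$
The *height* of a word is its number of $J$-letters minus its number of $I$-letters.

Let $k=3^w$, and index the rows and columns of $x$ by $[3]^w$. For $i,j\in[3]^w$, write $I_i=I_{i_1}\cdots I_{i_w}$ and $J_j=J_{j_1}\cdots J_{j_w}$. For a $w$-element set $s\subseteq[c]$, read in increasing order, define
$$X_s(z)=\begin{cases}x_{ij}&\text{if }z|_s=((i_1,j_1),\dots,(i_w,j_w)),\\0&\text{if }z|_s\text{ contains }*.\end{cases}$$

**Lemma 4.** *Let $\alpha$ have height $-w$ and $\beta$ have height $w$. If $\alpha$ and $\beta$ agree outside $s$, and $\alpha|_s=I_i$ and $\beta|_s=J_j$ for some $i,j$, then*
$$\sum_{z\in\Omega^c}v_\alpha(z)X_s(z)u_\beta(z)=x_{ij}.$$
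*Otherwise this sum is zero.*

*Proof.* The factor $X_s(z)$ depends only on $z|_s$. Summing over the other coordinates and using (3) gives zero unless $\alpha$ and $\beta$ agree outside $s$.

Suppose they agree there. Their height difference $2w$ then comes from the $w$ coordinates in $s$. Each coordinate contributes at most 2, with equality only when $\alpha$ has an $I$-letter and $\beta$ has a $J$-letter. Thus $\alpha|_s=I_i$ and $\beta|_s=J_j$ for some $i,j$. By (4), the remaining sum over $z|_s$ equals $x_{ij}$. ∎

### 3.3 Packing many columns

Fix an integer $a\ge0$ with $b:=c-w-2a\ge0$. Define
$$M=\frac{\binom cw}{\binom{a+w}{w}},\qquad G_t=\frac{(c-w)!}{t!\,t!\,(c-w-2t)!}\,9^t\,4^{c-w-2t},\qquad G=\sum_{t=0}^aG_t,$$
$$\Pi=\frac{c!}{(a+w)!\,a!\,b!}\,(0.3)^{2a+w}(0.4)^b.$$
Here $G_t$ counts the words of length $c-w$ with exactly $t$ $I$-letters and $t$ $J$-letters. Cancelling factorials gives
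$$3^wMG_a=10^c\,\Pi.\tag{5}$$

**Lemma 5.** *There is a scheme of size $10^c$ with*
$$\sigma\le\frac{M}{10^w}\qquad\text{and}\qquad R\le\frac{8}{\Pi}\cdot\frac{G_a}{G}.$$

*Proof.* Let $\mathcal F$ be a family of $w$-subsets of $[c]$, to be chosen below.

A *slot* is a pair $(s,\gamma)$, where $s\in\mathcal F$ and $\gamma\in\Sigma^{[c]\setminus s}$ has equally many $I$-letters and $J$-letters, at most $a$ of each. Let $I(\gamma)$ and $J(\gamma)$ be the sets of positions of those letters. Call the slot *good* if no member of $\mathcal F$ other than $s$ is contained in $s\cup I(\gamma)$ or in $s\cup J(\gamma)$.

*The identity.* Index the columns of $y$ by the good slots. For a good slot $\ell=(s,\gamma)$, let $\alpha(i,\ell)$ be the word equal to $I_i$ on $s$ and to $\gamma$ elsewhere. Define $\beta(j,\ell)$ in the same way, using $J_j$. These words have heights $-w$ and $w$, respectively. Use one product for each $z\in\Omega^c$:
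$$A_z=\sum_{s\in\mathcal F}X_s(z),\qquad B_z=\sum_{j,\ell}y_{j\ell}\,u_{\beta(j,\ell)}(z),\qquad C_{i\ell,z}=v_{\alpha(i,\ell)}(z).$$

To verify (2), fix $i$ and $\ell=(s,\gamma)$, and expand $\sum_zC_{i\ell,z}A_zB_z$. Consider the contribution of a set $s'\in\mathcal F$ and a variable $y_{j\ell'}$, where $\ell'=(s'',\gamma')$. By Lemma 4, it vanishes unless
$$s'\subseteq s\cup I(\gamma),\qquad s'\subseteq s''\cup J(\gamma'),$$
and $\alpha(i,\ell)$ and $\beta(j,\ell')$ agree outside $s'$.

Both slots are good, so the two inclusions force $s=s'=s''$. Agreement outside $s$ then forces $\gamma=\gamma'$. By Lemma 4, the surviving terms sum to $\sum_jx_{ij}y_{j\ell}$, as required.

*The family.* Put $K=\binom cw$, $\Delta=\binom{a+w}{w}$ and $f=\lceil M/4\rceil$. Since $M\ge1$, we have $f\le M\le K$. Choose $\mathcal F$ uniformly among the families of size $f$.

If $f=1$, every slot is good. Otherwise, fix $(s,\gamma)$ and condition on $s\in\mathcal F$. At most $2(\Delta-1)$ other sets can spoil this slot. It is therefore bad with probability at most
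$$2(\Delta-1)\frac{f-1}{K-1}\le 2\cdot\frac{\Delta}{K}\cdot\frac M4=\frac12.$$
There are $fG$ slots, so some family has $N\ge fG/2\ge MG/8$ good slots. Take the lexicographically first such family. Every node can find it without communication.

*The parameters.* By (5), $R=10^c/(3^wN)\le 8G_a/(\Pi G)$. For each $s$, a given $x_{ij}$ occurs in $X_s(z)$ for exactly a $10^{-w}$ fraction of the points $z$. Hence $\sigma\le f\,10^{-w}\le M\,10^{-w}$. ∎

## 4. Choosing the parameters

**Lemma 6.** *In each case of Theorem 2 there is a scheme of size at most $n$ with $\sigma=O(1/\lambda)$ and $R=O(\Phi(\lambda))$.*

*Proof of case (a).* Put
$$w=2\Big\lceil\tfrac12\log_3\lambda\Big\rceil,\qquad d=\min\Big\{w^2,\Big\lfloor\tfrac1{10}\log_{10}n\Big\rfloor\Big\}.$$
We have $2\le w\le3d$. This is clear if $d=w^2$. Otherwise it follows, for large $n$, from $w\le0.262\log_{10}n+2$.

Let $\xi=w/(6d)\le1/2$. Apply Lemma 5 with
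$$c=10d,\qquad a=3d-w/2=3d(1-\xi),\qquad a+w=3d(1+\xi),\qquad b=4d.$$
The size is $10^{10d}\le n$.

*Spread.* We have $M=\prod_{i=1}^w(c-w+i)/(a+i)$. By the AM–GM inequality, the numerator is at most
$$(c-w/2+1/2)^w\le2(c-w/2)^w=2(10d)^w(1-0.3\xi)^w.$$
Pairing $i$ with $w+1-i$ shows that the denominator is at least
$$(a(a+w))^{w/2}=(3d)^w(1-\xi^2)^{w/2}.$$
For $0\le\xi\le1/2$ we have $(1-0.3\xi)^2\le1-\xi^2$. Thus $M\le2(10/3)^w$, and $\sigma\le2\cdot3^{-w}\le2/\lambda$.

*The factor $\Pi$.* All of $a$, $a+w$ and $b$ are $\Theta(d)$. Stirling's formula gives $\Pi=\Theta(1/d)\,e^{-3d\psi(\xi)}$, where
$$\psi(\xi)=(1+\xi)\ln(1+\xi)+(1-\xi)\ln(1-\xi)=\sum_{j\ge1}\frac{\xi^{2j}}{j(2j-1)}.$$
Since $\xi\le1/2$,
$$\psi(\xi)\le\xi^2+\frac{\xi^4}{6(1-\xi^2)}\le\frac{19}{18}\,\xi^2.$$
Using $3d\xi^2=w^2/(12d)$, we obtain
$$1/\Pi=O\big(d\,e^{w^2/(10d)}\big).\tag{6}$$

*The factor $G_a/G$.* Let $r=\lfloor d/w\rfloor$, so that $r\le\min\{w,d/2\}$. For $0\le i<r$,
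$$\frac{G_{a-i-1}}{G_{a-i}}=\frac{16(a-i)^2}{9(4d+2i+1)(4d+2i+2)}\ge\left(\frac{1-\frac{w/2+i}{3d}}{1+\frac{i+1}{2d}}\right)^2\ge e^{-3w/d}.$$
For the last step, both small fractions are at most $w/(2d)$, the upper one is at most $2/3$, and $1-\theta\ge e^{-2\theta}$ on $[0,2/3]$.

It follows that $G_{a-i}\ge e^{-3}G_a$ for $0\le i\le r$. Hence $G\ge e^{-3}(d/w)G_a$. Together with (6), this gives
$$R=O\big(w\,e^{w^2/(10d)}\big).$$

If $d=w^2$, the exponent here is constant. Otherwise,
$$\frac{w^2}{10d}\le\frac{(\log_3\lambda+2)^2}{\log_{10}n-10}=\frac{\ln10}{\ln^23}\cdot\frac{\ln^2\lambda}{\ln n}+O(1).$$
Since $\ln10/\ln^23<1.91$, in both cases $R=O(\lambda^{2\log\lambda/\log n}\log\lambda)$.

*Proof of case (b).* Put $d=\lceil\log_{476}\lambda\rceil$, and apply Lemma 5 with $(c,w,a,b)=(8d,4d,d,2d)$. Stirling's formula gives
$$M=\Theta\left(\Big(\frac{8^8}{4^4\,5^5}\Big)^d\right)=O(21^d),\qquad \frac1\Pi=\Theta\left(d\,\Big(\frac{10^8\,5^5\,2^2}{8^8\,3^6\,4^2}\Big)^d\right)=O(6.39^d).$$
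The two bases are $20.97152$ and $6.3876\ldots$, respectively.

As $10^4/21>476$, we get $\sigma=O(476^{-d})=O(1/\lambda)$. As $\ln6.39/\ln476<0.301$, we get $R=O(\lambda^{0.301})$. Finally, for large $n$ the size is $10^{8d}\le10^8\lambda^{2.988}\le n$. ∎

**Proof of Theorem 2.** Combine Lemmas 3 and 6. ∎

**Proof of Theorem 1.** The nodes learn $\mathrm{nz}(S)$ and $\mathrm{nz}(T)$ in one round. If $T$ is the sparser factor, transpose both matrices and work over the opposite ring. Transposition takes one round. So assume $\mathrm{nz}(S)\le\rho n$, and use Theorem 2 with $\kappa=n$.

For (b), take $\lambda=\min\{\rho^{0.769},n^{0.334}\}$ in Theorem 2(b), and note that $0.769\cdot0.301<0.232$. In particular, $O(\rho^{1/4})$ rounds suffice whenever $\mu\le0.445$.

For (c), it remains to treat $\mu>0.445$. Then $\rho^{1/4}>n^{0.11125}$, so the $O(n^{1/9+\varepsilon})$-round dense integer algorithm [3, 5, 6] suffices.

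For (a), there are three ranges:

- If $\mu\le1/8$, take $\lambda=\rho$ in Theorem 2(a).
- If $1/8<\mu\le0.445$, use (b) and $\rho^{1/4}\le\rho^{2\mu}$.
- If $\mu>0.445$, use [1] and $\rho^{1/3}\le\rho^{2\mu}$. ∎

## 5. Consequences

**Corollary 7.** *The following hold deterministically.*

1. *Consider an unweighted graph, directed or undirected, with $m$ edges and largest finite distance $D\ge1$. Put $\rho=\max\{2,m/n\}=n^\mu$. Exact all-pairs shortest paths take $O(D\min\{\rho^{2\mu}\log\rho,\ \rho^{1/4}\})$ rounds.*
2. *If $2\le\rho=n^\mu\le n^{1/8}$, the product in Theorem 2 takes $O(1)$ rounds for $\kappa\le n^{1-2\mu^2}/\log\rho$.*
3. *For integer or Boolean matrices, Theorem 2 also holds when $T$ is an arbitrary $n\times n$ matrix and every row of $ST$ is known to have at most $\kappa$ nonzeros.*

Item 1 improves the $O(D\rho^{1/3})$ bound of [1, Theorem 3]. For item 2, the constant-round range given by [2] is $\kappa=O(n^{1-\mu/2})$.

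*Proof.* (1) Let $A$ be the adjacency matrix. Starting from the identity matrix $P_0$, compute $P_{t+1}=P_t\vee AP_t$ over the Boolean semiring until nothing changes. The distance from $u$ to $v$ is the first $t$ with $(P_t)_{uv}=1$. This uses $D+1$ applications of Theorem 1.

(2) Take $\lambda=\rho$ in Theorem 2(a).

(3) We use the compressed-sensing idea of Iwen and Spencer [15]. Assume $2\kappa<n$, since otherwise Theorem 2 applies directly. A Boolean product has the same support as the corresponding integer product, so consider integers. Work modulo a sufficiently large prime of size $n^{O(1)}$.

Let $H$ be an $n\times2\kappa$ Vandermonde matrix with distinct evaluation points. Each node computes its row of $TH$ locally, and Theorem 2 gives $S(TH)$. Any $2\kappa$ rows of $H$ are independent. Each row of $STH$ therefore determines the corresponding $\kappa$-sparse row of $ST$. ∎

## 6. Limits

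### 6.1 Entrywise algorithms cannot do this

Call an algorithm *entrywise* if it satisfies two conditions:

- Every product $S_{ij}T_{jl}$ of nonzero entries is formed at a node that holds both factors.
- Apart from control information, a message carries $O(1)$ items. Each item is an input entry or a partial sum of a single output entry.

The algorithms of [1, 2] are entrywise. The next bound is a Congested Clique analogue of the semiring I/O lower bounds of Greiner and Jacob [14].

**Proposition 8.** *Let $\log^{3/2}n\le\rho\le n$. An entrywise algorithm needs $\Omega(\rho^{1/3})$ rounds in the worst case when $\mathrm{nz}(S)\le\rho n$ and $T$ has no zero entries.*

*Proof.* Make each entry of $S$ nonzero independently with probability $\rho/(2n)$. With probability $1-o(1)$, we have $\rho n/4\le\mathrm{nz}(S)\le\rho n$ and, for all $U,V\subseteq[n]$,
$$\mathrm{nz}(S[U,V])\le3\rho|U||V|/n+3(|U|+|V|)\log_2n.\tag{7}$$
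Inequality (7) follows from the Chernoff bound $\Pr[X\ge x]\le2^{-x}$ for $x\ge6\,\mathbb EX$, with a union bound over the at most $n^{|U|+|V|}$ pairs of each size. Fix such an $S$.

In $r\ge1$ rounds, a node holds at most $L=O(rn)$ input entries and contributes to at most $L$ output entries. For column $l$, let $U_l$ index the outputs it contributes to, and let $V_l$ index the entries of $T$ it holds. Then $\sum_l|U_l|\le L$ and $\sum_l|V_l|\le L$. By (7) and Cauchy–Schwarz, the number of products the node forms is at most
$$\sum_l\min\{L,\mathrm{nz}(S[U_l,V_l])\}\le\sqrt{\frac{3L\rho}{n}}\sum_l\sqrt{|U_l||V_l|}+6L\log_2n\le L\sqrt{\frac{3L\rho}{n}}+6L\log_2n.$$

Some node forms at least $\rho n/4$ products. Hence $r^{3/2}\rho^{1/2}+r\log n=\Omega(\rho)$, which gives $r=\Omega(\rho^{1/3})$. ∎

### 6.2 The quadratic exponent is conditionally optimal for schemes

Suppose that the rectangular exponent satisfies $\omega(1,1,t)\ge1+t+1/(4t)$ for all $t\ge1/2$. Tightness of the rectangular upper bounds of [6, 16] has been announced [17]; nothing above depends on it.

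Under this hypothesis, consider a scheme of size $p\le n$ with $k\ge2$, and write $N=k^t$. If $t\ge1/2$, then $R\ge k^{1/(4t)}$. If $t<1/2$, then $R\ge k/N>\sqrt k$. In both cases,
$$\ln R\ge\frac{\ln^2k}{4\ln n}.$$

The coefficient of $x_{ij}$ in (2) is a linear map of rank $N$. Therefore $\sigma\ge N/p=1/(kR)$, and so $R+\sigma\rho\ge\sqrt{\rho/k}$. Treating $k\ge\sqrt\rho$ and $k<\sqrt\rho$ separately gives $R+\sigma\rho\ge n^{\mu^2/16}$.

Thus, under the hypothesis and for fixed $\mu$, a better scheme in Lemma 3 could improve the exponent $2\mu^2$ by at most a constant factor.

## References

1. K. Censor-Hillel, D. Leitersdorf, E. Turner. Sparse matrix multiplication and triangle listing in the Congested Clique model. arXiv:1802.04789.
2. K. Censor-Hillel, M. Dory, J. H. Korhonen, D. Leitersdorf. Fast approximate shortest paths in the Congested Clique. arXiv:1903.05956.
3. K. Censor-Hillel, P. Kaski, J. H. Korhonen, C. Lenzen, A. Paz, J. Suomela. Algebraic methods in the Congested Clique. arXiv:1503.04963.
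4. F. Le Gall. Further algebraic algorithms in the congested clique model and applications to graph-theoretic problems. DISC 2016.
5. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026.
6. A. Amanov, M. van den Berg, J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054.
7. A. Schönhage. Partial and total matrix multiplication. SIAM J. Comput. 10(3), 1981.
8. D. Coppersmith. Rapid multiplication of rectangular matrices. SIAM J. Comput. 11(3), 1982.
9. G. Lotti, F. Romani. On the asymptotic complexity of rectangular matrix multiplication. Theoret. Comput. Sci. 23(2), 1983.
10. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
11. D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. J. Symb. Comput. 9(3), 1990.
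12. E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, A. Samorodnitsky. Monotonicity testing over general poset domains. STOC 2002.
13. C. Lenzen. Optimal deterministic routing and sorting on the congested clique. PODC 2013.
14. G. Greiner, R. Jacob. The I/O complexity of sparse matrix dense matrix multiplication. LATIN 2010.
15. M. A. Iwen, C. V. Spencer. A note on compressed sensing and the complexity of matrix multiplication. Inform. Process. Lett. 109(10), 2009.
16. P. Uznański. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494.
17. V. Vassilevska Williams. The exponents for rectangular matrix multiplication are also tight. Manuscript, 2026, as cited in K. Lee, arXiv:2612.07975.
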